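\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewenvironment{proof}{{\bfseries Proof.}}{\qed\medskip}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\oo}{\mathcal O}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[Defect towers of depth one]{Artin-Schreier defect towers of depth one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nart and Novacoski conjectured that a tower of Artin-Schreier defect extensions of depth one is a compositum of Artin-Schreier extensions. We disprove this conjecture. For every prime $p$ we construct a rank-one valuation on $\Fb(t,x)$ such that all proper finite separable extensions of its henselization are Artin-Schreier defect towers of depth one, and all finite $p$-groups occur as Galois groups. We also classify the depth-one towers with independent defect over henselian fields of rank one. For these towers the conjecture holds if the residue field has no Artin-Schreier extensions, and it fails over perfect fields if either the condition on the rank or the condition on the residue field is dropped.
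\end{abstract}

\maketitle

\section*{Introduction}

Let $(K,v)$ be a henselian valued field and let $L=K(\theta)$ be a finite extension. The theory of S. MacLane \cite{mcla} and M. Vaqui\'e \cite{Vaq} builds the valuation $v_\theta\colon f\mapsto v(f(\theta))$ on $K[X]$ by a finite chain of augmentations
\begin{equation}\label{chain}
\mu_0\ \longrightarrow\ \mu_1\ \longrightarrow\ \cdots\ \longrightarrow\ \mu_\ell=v_\theta .
\end{equation}
With the normalization of E. Nart \cite{MLV}, the length $\ell$ depends only on $\theta$. Its minimum over all generators $\theta$ is the \emph{depth} of $L/K$.

E. Nart and J. Novacoski characterized the defectless extensions of depth one \cite{NN1}. In \cite{NN2} they turned to \emph{Artin-Schreier defect towers} in characteristic $p$, that is, towers
$$K=K_0\subset K_1\subset\cdots\subset K_m=L,\qquad m\ge1,$$
whose steps are immediate Galois extensions of degree $p$. Under some assumptions on $(K,v)$, they proved that a compositum of linearly disjoint Artin-Schreier defect extensions has depth one. They conjectured the converse.\medskip

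\noindent{\bf Conjecture} \cite{NN2}. \emph{An Artin-Schreier defect tower of depth one is a compositum of linearly disjoint Artin-Schreier extensions of $K$.}\medskip

Equivalently, such a tower should be Galois with an elementary abelian group. In this paper we show that depth one puts no restriction on the Galois group, and we find a setting in which the conjecture is correct. Our results are the following.\medskip

(a) \ Let $C$ be an algebraically closed valued field of rank one, and let $C(x)/C$ be an immediate extension with $x$ outside the completion of $C$. Then \emph{every} proper finite extension of the henselization $C(x)^h$ has depth one (Theorem \ref{main}). This holds in any characteristic.\medskip

(b) \ There is a valuation on $\Fb(t,x)$, with value group $\Q$ and residue field $\Fb$, over whose henselization every proper finite separable extension is an Artin-Schreier defect tower of depth one, and every finite $p$-group is a Galois group (Theorem \ref{plane}). Thus the conjecture is false for every $p$.\medskip

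(c) \ Suppose that $v$ has rank one and that the steps of the tower have independent defect in the sense of F.-V. Kuhlmann \cite{Kclass}. The latter is automatic if $K$ is perfect. Then the depth is one if and only if $L$ is defined by an equation $P(X)=a$, with $P$ monic, additive and of separable reduction (Theorem \ref{indep}). The conjecture follows for these towers if the residue field has no Artin-Schreier extensions. Neither this condition nor the condition on the rank can be removed (section \ref{subsecSharp}).\medskip

The proof of (a) combines Kuhlmann's henselian rationality theorem \cite{Khr} with the fact that two limits $y,y'$ of the same pseudo-Cauchy sequence in $C$ generate henselian fields of the same index (Proposition \ref{sameindex}). The computations behind this fact go back to I. Kaplansky \cite{Kap}, and closely related results appear in the work of F.-V. Kuhlmann and I. Vlahu \cite{KV} and of M. Temkin \cite{Tem}. We prove the form that we need. The proof of (c) uses J. Tate's method of averaging by traces \cite{Tate}. For the connection between traces and independent defect, see \cite{KR}.

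\section{Immediate extensions of depth one}\label{secDepth}

Let $(K,v)$ be a non-trivially valued henselian field, with valuation ring $\oo_K$, value group $vK$ and residue field $k$. We fix an algebraic closure $\Omega$ of $K$ and write $v$ for the unique extension of the valuation to $\Omega$. An extension is \emph{immediate} if it changes neither the value group nor the residue field. In characteristic $p$ we put $\wp(y)=y^p-y$.

\subsection{Chains of length one}
For $a\in K$ and $\gamma\in v\Omega$, define a valuation on $K[X]$ by
$$\omega_{a,\gamma}\Big(\sum\nolimits_i c_i(X-a)^i\Big)=\min\nolimits_i\{v(c_i)+i\gamma\}.$$
The same formula extends it to $\Omega[X]$.

Let $\theta\in\Omega$ have minimal polynomial $g\in K[X]$, of degree $n>1$. By \cite[Sec. 4]{MLV}, the valuation $v_\theta$ is the last term of a complete MacLane-Vaqui\'e chain (\ref{chain}), and all such chains have the same length $\dep(\theta)\ge1$. For a simple extension $L\ne K$ we set
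$$\dep(L/K)=\min\{\dep(\theta)\mid L=K(\theta)\}.$$

We only need chains of length one. By the definitions in \cite{MLV}, such a chain starts with some $\mu_0=\omega_{a_0,\gamma_0}$ and has one of two forms.

\begin{itemize}
\item \emph{Ordinary augmentation}. Here $g$ is a key polynomial for $\mu_0$, and $v_\theta$ agrees with $\mu_0$ on the polynomials of degree less than $n$.
\item \emph{Limit augmentation}. There are valuations $\omega_{a_i,\gamma_i}$, indexed by a totally ordered set with first element $0$ and no last element, such that $v(a_j-a_i)=\gamma_i<\gamma_j$ for $i<j$. If $\deg(f)<n$, then $\omega_{a_i,\gamma_i}(f)=v_\theta(f)$ for large $i$. The values $\omega_{a_i,\gamma_i}(g)$ increase strictly.
\end{itemize}

In both cases, the valuations $\omega_{a_i,\gamma_i}$ involved are bounded above by $v_\theta$.

\subsection{A criterion for depth one}
The following reformulation is standard in the theory of key polynomials.

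\begin{lemma}\label{criterion}
Suppose that $K(\theta)/K$ is immediate of degree $n>1$. Then $\dep(\theta)=1$ if and only if
\begin{equation}\label{star}
\begin{array}{c}
\mbox{for every $\alpha\in\Omega$ with $[K(\alpha):K]<n$,}\\[2pt]
\mbox{there is $a\in K$ with $v(\theta-a)>v(\theta-\alpha)$.}
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
Since the extension is immediate, the set $D=\{v(\theta-a)\mid a\in K\}$ has no maximum. For $a\in K$ put $\rho_a=\omega_{a,v(\theta-a)}$. For $\alpha\in\Omega$ we have
\begin{equation}\label{linear}
\rho_a(X-\alpha)=\min\{v(\theta-a),\,v(\theta-\alpha)\}.
\end{equation}
Hence $\rho_a\le v_\theta$. Moreover, a non-zero $f$ satisfies $\rho_a(f)=v_\theta(f)$ exactly when $v(\theta-\alpha)\le v(\theta-a)$ for all roots $\alpha$ of $f$.

Suppose that $\dep(\theta)=1$, and let $f$ be the minimal polynomial of some $\alpha$ of degree less than $n$. Either form of the chain provides $\omega_{a,\gamma}\le v_\theta$ with $\omega_{a,\gamma}(f)=v_\theta(f)$. Then $\gamma\le v(\theta-a)$, so $\omega_{a,\gamma}\le\rho_a$ and $\rho_a(f)=v_\theta(f)$. Thus $v(\theta-\alpha)\le v(\theta-a)$. As $D$ has no maximum, (\ref{star}) follows.

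Conversely, assume (\ref{star}). Fix $\gamma_0\in D$, and for each $\gamma\ge\gamma_0$ in $D$ choose $a_\gamma\in K$ with $v(\theta-a_\gamma)=\gamma$. Then $v(a_{\gamma'}-a_\gamma)=\gamma$ for $\gamma<\gamma'$. By (\ref{star}), every $f$ of degree less than $n$ satisfies $\rho_{a_\gamma}(f)=v_\theta(f)$ for large $\gamma$. By (\ref{linear}), the value $\rho_{a_\gamma}(g)$ increases strictly with $\gamma$, because $\theta$ is a root of $g$. This is a chain of the second form.
\end{proof}

\section{Immediate function fields}\label{secFF}

In this section, $(C,v)$ is an algebraically closed field of any characteristic, whose value group is a non-zero subgroup of $\R$. Let $C(x)/C$ be an immediate transcendental extension. We extend $v$ to an algebraic closure $\Omega$ of $C(x)$. Then $\Omega/C$ is still immediate, since $vC$ is divisible and the residue field of $C$ is algebraically closed. All henselizations are taken inside $\Omega$, and $\widehat E$ denotes the completion of a field $E$.

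\subsection{The radius of an element}

\begin{definition}
The \emph{radius} of $y\in\Omega$ is
$$r(y)=\sup\{v(y-c)\mid c\in C\}\in\R\cup\{\infty\}.$$
\end{definition}

If $y\notin C$, the supremum is not attained, by immediacy. In particular, $r(y)>v(y)$. Also, for $y\notin C$ and a non-zero $f\in C[X]$, we have
\begin{equation}\label{stable}
v\big(f(y)-f(c)\big)>v\big(f(y)\big)
\end{equation}
for all $c\in C$ with $v(y-c)$ close enough to $r(y)$. Indeed, it suffices that $v(y-c)>v(y-b)$ for all roots $b$ of $f$.

\begin{lemma}\label{basic}
Let $y\in\Omega$ have finite radius $r$, and let $E=C(y)^h$.
\begin{enumerate}
\item The ring $C[y]$ is dense in $E$.
\item The derivation $\partial=d/dy$ extends to $\widehat E$, and $v(\partial a)\ge v(a)-r$ for all $a\in\widehat E$.
\item Every finite extension $N/E$ satisfies $[\widehat N:\widehat E]=[N:E]$.
\item Let $y'\in\Omega$ satisfy $v(y'-y)\ge r+s$, with $s\ge0$. Then $r(y')=r$, and $y\mapsto y'$ defines an isomorphism $\tau\colon C(y)\to C(y')$ of valued fields over $C$ such that $v(\tau a-a)>v(a)+s$ for all $a\ne0$.
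\end{enumerate}
\end{lemma}

\begin{proof}
In rank one, a field is dense in its henselization. With $c$ as in (\ref{stable}), the series $f(c)^{-1}\sum_j(1-f(y)/f(c))^j$ converges to $1/f(y)$. This proves (1).

Any non-zero $a\in C(y)$ has the form $c\prod_i(y-c_i)^{\pm1}$, with $c,c_i\in C$, and $v(y-c_i)<r$. Hence $\partial a/a=\sum_i\pm(y-c_i)^{-1}$ has value greater than $-r$. Now (2) follows by continuity.

In (4), we have $(y'-c)/(y-c)=1+(y'-y)/(y-c)$ for all $c\in C$, and the last fraction has value greater than $s$. Thus $v(y'-c)=v(y-c)$, so $r(y')=r$ and $y'\notin C$. The estimate for $\tau$ follows from the factorization of $a$.

Finally, $E$ is separably closed in $\widehat E$, because it is henselian. In characteristic $p$, we have $E^{1/p}=E(y^{1/p})$, and $y$ is not a $p$-th power in $\widehat E$, since $\partial y=1$. So $\widehat E/E$ is separable, and therefore regular. It follows that $N\otimes_E\widehat E$ is a field, equal to $\widehat N$. This proves (3).
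\end{proof}

\subsection{The index of an element}\label{subsecIndex}
Fix $w\in\Omega$ of finite radius $r$, and let $N=C(w)^h$. If $y\in N$ has finite radius, then $w$ is algebraic over $C(y)$. The field $C(y)^h(w)$ is henselian and lies between $C(w)$ and $N$, so it equals $N$. Hence the \emph{index}
$$d(y)=[N:C(y)^h]$$
is finite. We first compute it for polynomials in $w$.

For a non-constant $f\in C[X]$, write $f(w+T)=\sum_i f_i(w)T^i$ and put
$$\beta(f)=\min\{v(f_i(w))+ir\mid i\ge1\}.$$
Let $h(f)$ be the largest $i$ at which this minimum is attained. It is the relative approximation degree of \cite{KV}.

\begin{lemma}\label{polys}
We have $r(f(w))=\beta(f)$ and $d(f(w))=h(f)$.
\end{lemma}

\begin{proof}
Take $c\in C$ with $\gamma=v(w-c)$ close to $r$. Since $\gamma<r$, the finite numbers among the $v(f_i(w))+i\gamma$ are then pairwise distinct. So
$$v\big(f(w)-f(c)\big)=\min\{v(f_i(w))+i\gamma\mid i\ge1\}.$$
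This is less than $\beta(f)$, and it tends to $\beta(f)$ as $\gamma\to r$. Hence $r(f(w))\ge\beta(f)$. For any $b\in C$, inequality (\ref{stable}) applied to $f-b$ gives $v(f(w)-b)<\beta(f)$. This proves the first formula.

Let $y=f(w)$ and $E=C(y)^h$, and let $g$ be the minimal polynomial of $w$ over $E$. The polynomial $f(X)-y$ is irreducible over $C(y)$. As $E/C(y)$ is separable, it has no repeated irreducible factor over $E$. So each root of $g$ has the same multiplicity in $g$ as in $f(X)-y$.

We claim that a root $w'$ of $f(X)-y$ is a root of $g$ if and only if $v(w'-w)\ge r$. If $g(w')=0$, then $v(w'-c)=v(w-c)$ for all $c\in C$, because $E$ is henselian. Hence $v(w'-w)\ge r$. Conversely, suppose that $v(w'-w)\ge r$. By Lemma \ref{basic} (4), $w\mapsto w'$ defines an embedding $C(w)\to\Omega$ of valued fields, which fixes $C(y)$. It extends to an embedding $N\to\Omega$ of valued fields. By the universal property of the henselization, this embedding is the identity on $E$. So $g(w')=0$.

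Therefore $d(y)=\deg(g)$ is the number of roots of $\sum_{i\ge1}f_i(w)T^i$ of value at least $r$, counted with multiplicity. By the Newton polygon, this number is $h(f)$.
\end{proof}

\begin{lemma}\label{locconst}
If $y\in N$ has finite radius, then $d(y')=d(y)$ for all $y'\in N$ sufficiently close to $y$.
\end{lemma}

\begin{proof}
Let $E=C(y)^h$, and let $e_1,\dots,e_d$ be a basis of $\widehat N$ over $\widehat E$ with $v(e_i)\ge0$. All norms on a finite-dimensional space over a complete field are equivalent. So there is $M\ge0$ such that
$$\min\nolimits_i v(a_i)\ge v\Big(\sum\nolimits_i a_ie_i\Big)-M\qquad\mbox{for all }a_i\in\widehat E.$$

Suppose that $v(y'-y)\ge r(y)+M+1$, and put $E'=C(y')^h$. By Lemma \ref{basic} (4), there is an isomorphism $\tau\colon\widehat E\to\widehat{E'}$ with $v(\tau a-a)\ge v(a)+M+1$. The additive map
$$\Lambda\colon\widehat N\longrightarrow\widehat N,\qquad \sum\nolimits_i a_ie_i\longmapsto\sum\nolimits_i\tau(a_i)e_i,$$
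satisfies $v(\Lambda u-u)\ge v(u)+1$. Hence it is bijective, with inverse $\sum_{j\ge0}(1-\Lambda)^j$. Thus $e_1,\dots,e_d$ is also a basis of $\widehat N$ over $\widehat{E'}$, and Lemma \ref{basic} (3) gives $d(y')=d(y)$.
\end{proof}

\begin{proposition}\label{sameindex}
Let $y,y'\in N$ satisfy $r(y)<\infty$ and $v(y'-y)\ge r(y)$. Then $d(y')=d(y)$.
\end{proposition}

\begin{proof}
We have $r(y')=r(y)$. By Lemmas \ref{basic} and \ref{locconst}, we may replace $y$ and $y'$ with nearby elements of $C[w]$ without changing their radii, their indices or the hypothesis. So let $y=f(w)$ and $y'=f(w)+q(w)$, with $f,q\in C[X]$.

If $q$ is constant, then clearly $h(f+q)=h(f)$. Otherwise, Lemma \ref{polys} gives
$$\beta(q)=r(q(w))>v(q(w))\ge r(y)=\beta(f),$$
and again $h(f+q)=h(f)$. The result follows from Lemma \ref{polys}.
\end{proof}

\subsection{Depth of the finite extensions}
We use the following case of the henselian rationality theorem.

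\begin{theorem}\cite[Thm. 1.3]{Khr}\label{HR}
Let $F/C$ be a finitely generated immediate extension of transcendence degree one of an algebraically closed valued field. Then $F^h=C(z)^h$ for some $z\in F$.
\end{theorem}

\begin{theorem}\label{main}
Suppose that $r(x)<\infty$, and let $K=C(x)^h$. Let $L/K$ be a finite extension of degree $n>1$. Then $L/K$ is immediate, and it has a generator $z$ of finite radius such that
\begin{equation}\label{key}
\alpha\in\Omega,\quad v(z-\alpha)\ge r(z)\quad\Longrightarrow\quad[K(\alpha):K]\ge n.
\end{equation}
Consequently, $\dep(L/K)=1$.
\end{theorem}

\begin{proof}
Every finite extension of $K$ is immediate, and it is the henselization of a finite extension of $C(x)$. By Theorem \ref{HR}, $L=C(z)^h$ for some $z$. Since $K(z)$ is henselian, we get $L=K(z)$. If $r(z)$ were infinite, $C$ would be dense in $L$, contrary to $r(x)<\infty$.

Let $\alpha\in\Omega$ satisfy $v(z-\alpha)\ge r(z)$, and put $N=L(\alpha)$. By the same argument, $N=C(w)^h$ for some $w$ of finite radius. The henselian field $K(\alpha)$ contains $C(\alpha)^h$. So Proposition \ref{sameindex} yields
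$$[N:K(\alpha)]\le[N:C(\alpha)^h]=[N:C(z)^h]=[N:L].$$
Hence $[K(\alpha):K]\ge[L:K]$, which is (\ref{key}).

Therefore, if $\alpha$ has degree less than $n$ over $K$, then $v(z-\alpha)<r(z)$, and some $c\in C$ satisfies $v(z-c)>v(z-\alpha)$. By Lemma \ref{criterion}, $\dep(z)=1$.
\end{proof}

\section{Towers with a prescribed Galois group}\label{secGroups}

From now on, all fields have characteristic $p>0$.

\subsection{The absolute Galois group}
We keep the notation of section \ref{secFF}.

\begin{proposition}\label{groups}
Suppose that $r(x)<\infty$, and let $K=C(x)^h$. The absolute Galois group of $K$ is a free pro-$p$ group of infinite rank.
\end{proposition}

\begin{proof}
All finite extensions of $K$ are immediate, so their degrees are powers of $p$, by Ostrowski's lemma. Thus the absolute Galois group is a pro-$p$ group. By a theorem of Witt \cite[Ch. II, Sec. 2.2]{Serre}, it is free of rank $\dim_{\F_p}K/\wp(K)$.

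Let $b\in C$ satisfy $s:=v(b)+r(x)<0$. We claim that $bx\notin\wp(K)$. Suppose that $\wp(y)=bx$, with $y\in K$. Applying $\partial=d/dx$, we get $\partial(y-e)=-b$ for all $e\in C$. By Lemma \ref{basic} (2), $v(y-e)\le s<0$. Hence
$$v\big(bx-\wp(e)\big)=v\big(\wp(y-e)\big)=p\,v(y-e)\le ps.$$
Since $\wp(C)=C$, this gives $r(bx)\le ps<s$. But $r(bx)=s$, a contradiction.

Choose $b\in C$ with $v(b)<\min\{0,-r(x)\}$. The claim applies to every non-trivial $\F_p$-linear combination of $b,b^2,b^3,\dots$. So the elements $b^jx$, for $j\ge1$, are linearly independent modulo $\wp(K)$.
\end{proof}

Theorem \ref{main} and Proposition \ref{groups} already refute the conjecture. We now show that the same behaviour occurs over the function field of a surface.

\subsection{A valuation on the plane}

\begin{theorem}\label{plane}
There is a valuation on the rational function field $\Fb(t,x)$, with value group $\Q$ and residue field $\Fb$, whose henselization $K_*$ has the following properties.
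\begin{enumerate}
\item Every proper finite separable extension of $K_*$ is an Artin-Schreier defect tower of depth one.
\item Every finite $p$-group is the Galois group of an extension of $K_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be an algebraic closure of $\Fb(t)$, with an extension of the $t$-adic valuation. Let $C_s$ be the separable closure of $\Fb(t)$ in $C$. It is dense in $C$. We first construct $x$, by a Krasner-type argument as in \cite{Kbad}, so that $\Fb(t,x)^h$ contains $C_s$.

Enumerate the non-zero elements of $\oo_C$ as $b_1,b_2,\dots$, and put $\gamma_j=1-p^{-j}$. Choose a power $q_j$ of $p$ so large that
$$v(b_j)<q_j(\gamma_{j+1}-\gamma_j),\qquad v(b'-b_j)<q_j(\gamma_{j+1}-\gamma_j)$$
for all conjugates $b'\ne b_j$ of $b_j$ over $\Fb(t)$. Set
$$a_j=t^{\gamma_j}\,b_j^{1/q_j},\qquad c_j=a_1+\dots+a_j .$$
Then $\gamma_j\le v(a_j)<\gamma_{j+1}$. In a maximal immediate extension of $C$ there is an element $x$ with $v(x-c_j)\ge\gamma_{j+1}$ for all $j$. Let $\Omega$ be an algebraic closure of $C(x)$, with an extension of $v$.\medskip

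\noindent{\bf Claim.} Let $y\in\Omega$ satisfy $v(y-c_j)\ge\gamma_{j+1}$ for all $j$. Every automorphism $\sigma$ of $\Omega$, or of $C$ if $y\in C$, which preserves $v$ and fixes $\Fb(t,y)$ is the identity on $C$.\medskip

Suppose that $\sigma$ fixes $b_1,\dots,b_{j-1}$. Roots of $p$-power order are unique, so $\sigma$ fixes $a_1,\dots,a_{j-1}$ and $t^{\gamma_j}$. Hence
$$\gamma_j+v(\sigma b_j-b_j)/q_j=v(\sigma a_j-a_j)=v\big(\sigma(c_j-y)-(c_j-y)\big)\ge\gamma_{j+1}.$$
By the choice of $q_j$, this forces $\sigma b_j=b_j$. The Claim follows by induction.\medskip

Suppose that some $c\in C$ satisfies $v(x-c)\ge1$. By the Claim with $y=c$, the field $\Fb(t,c)^h$ is separably closed. This is impossible, since its value group is discrete. Thus $r(x)=1$, and $x$ is transcendental over $C$. By the Claim with $y=x$, the field $K_*=\Fb(t,x)^h$ contains $C_s$.

Let $K=C(x)^h=K_*C$. Then $K/K_*$ is purely inseparable and $K_*$ is dense in $K$. So $K_*$ has value group $\Q$ and residue field $\Fb$, and all its finite extensions are immediate. It has the same absolute Galois group as $K$, so Proposition \ref{groups} gives (2). Every subgroup of a finite $p$-group belongs to a subnormal series with quotients of order $p$. Hence every proper finite separable extension $L_*/K_*$ is an Artin-Schreier defect tower.

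It remains to compute the depth. Let $n=[L_*:K_*]$ and $L=L_*K$. Then $[L:K]=n$ and $L_*$ is dense in $L$. Take $z\in L$ as in Theorem \ref{main}, and $\theta\in L_*$ with $v(z-\theta)\ge r(z)$. By (\ref{key}), $\theta$ has degree at least $n$ over $K_*$, so $L_*=K_*(\theta)$.

Let $\alpha\in\Omega$ have degree less than $n$ over $K_*$. By (\ref{key}), $v(z-\alpha)<r(z)$. Since $C_s$ is dense in $C$, there is $c\in C_s\subset K_*$ with $v(z-\alpha)<v(z-c)<r(z)$. Then
$$v(\theta-\alpha)=v(z-\alpha)<v(z-c)=v(\theta-c).$$
By Lemma \ref{criterion}, $\theta$ has depth one over $K_*$.
\end{proof}

\begin{corollary}
The conjecture is false for every prime $p$. Over $K_*$ there are Artin-Schreier defect towers of depth one which are cyclic of degree $p^m$, for any $m\ge2$. There are also non-abelian Galois towers and non-normal towers of depth one.
\end{corollary}

\section{Towers with independent defect}\label{secIndep}

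Let $(K,v)$ be a henselian field of characteristic $p$, with $0\ne vK\subset\R$. We return to the notation of section \ref{secDepth}.

Let $K(\eta)/K$ be an Artin-Schreier defect extension, with $\wp(\eta)=b\in K$. For all $a\in K$ we have $v(\eta-a)<0$, since otherwise the extension would be unramified. The defect is \emph{independent} if
$$\sup\{v(\eta-a)\mid a\in K\}=0.$$
This is the rank-one form of the notion introduced in \cite{Kclass}. It always holds if $K$ is perfect, because
$$\wp\big(\eta-b^{1/p}-\dots-b^{1/p^j}\big)=b^{1/p^j}\qquad\mbox{for all }j\ge1.$$

In sections \ref{subsecTrace} and \ref{subsecClass}, $L/K$ is an Artin-Schreier defect tower of degree $n$, all of whose steps have independent defect.

\subsection{Approximation by traces}\label{subsecTrace}

\begin{lemma}\label{average}
Let $K\subset M\subset L$ be an intermediate field. Let $y\in L$ and $\delta\in\R$ satisfy $v(\sigma y-y)\ge\delta$ for all $\sigma\in\Aut(\Omega/M)$. Then
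$$\sup\{v(y-a)\mid a\in M\}\ge\delta .$$
\end{lemma}

\begin{proof}
Let $\epsilon>0$. Each step of the tower has Artin-Schreier generators $\eta$ of value arbitrarily close to $0$, and the trace of $-\eta^{p-1}$ in that step is $1$. Multiplying one such element from each step, we get $u_0\in L$ with $\Tr_{L/K}(u_0)=1$ and $v(u_0)>-\epsilon$.

The element $s=\Tr_{L/M}(u_0)$ has $\Tr_{M/K}(s)=1$, so $v(s)\le0$. Hence $u=u_0/s$ satisfies $\Tr_{L/M}(u)=1$ and $v(u)>-\epsilon$. Put $a=\Tr_{L/M}(uy)\in M$. Summing over the $M$-embeddings $\sigma$ of $L$ in $\Omega$, we find
$$a-y=\sum\nolimits_\sigma\sigma(u)\,(\sigma y-y).$$
Thus $v(y-a)>\delta-\epsilon$.
\end{proof}

\subsection{Classification of the towers of depth one}\label{subsecClass}
Let $N$ be the Galois closure of $L/K$. It lies in the maximal $p$-extension of $K$, so $\Gal(N/K)$ is a $p$-group.

Let $I\subset\Aut(\Omega/K)$ be the inertia group, that is, the kernel of the action on the residue field $\bar k$ of $\Omega$. Since $L/K$ is immediate, it meets the maximal unramified extension of $K$ only in $K$. Hence $I$ acts transitively on the $K$-embeddings of $L$ in $\Omega$.

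\begin{theorem}\label{indep}
The following conditions are equivalent.
\begin{enumerate}
\item $\dep(L/K)=1$.
\item $L=K(\theta)$, where $v(\theta'-\theta)=0$ for all conjugates $\theta'\ne\theta$ of $\theta$ over $K$.
\item $L$ is generated by a root of $P(X)-a$, where $a\in K$ and $P\in\oo_K[X]$ is a monic additive polynomial of degree $n$ whose coefficient of $X$ is a unit.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $L=K(\theta)$ and $\dep(\theta)=1$. Let $\delta$ be the largest of the values $v(\theta'-\theta)$, for conjugates $\theta'\ne\theta$. The automorphisms $\sigma\in\Gal(N/K)$ with $v(\sigma\theta-\theta)\ge\delta$ form a subgroup strictly containing $\Gal(N/L)$. Its fixed field $M$ is a proper subfield of $L$. By Lemmas \ref{criterion} and \ref{average},
$$\sup\{v(\theta-a)\mid a\in K\}\ \ge\ \sup\{v(\theta-a)\mid a\in M\}\ \ge\ \delta .$$
On the other hand, $v(\theta'-\theta)\ge v(\theta-a)$ for all conjugates $\theta'$ and all $a\in K$. Hence $v(\theta'-\theta)=\delta$ for all $\theta'\ne\theta$.

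Let $g$ be the minimal polynomial of $\theta$. Then $(n-1)\delta=v(g'(\theta))\in vL=vK$. Since $vN/vK$ is a $p$-group and $n-1$ is prime to $p$, we get $\delta\in vK$. Dividing $\theta$ by an element of $K$ of value $\delta$, we obtain (2).

Next, assume (2), and let $\alpha\in\Omega$ satisfy $v(\theta-\alpha)\ge0$. If $\sigma\in I$ fixes $\alpha$, then
$$\sigma\theta-\theta=\sigma(\theta-\alpha)-(\theta-\alpha)$$
has positive value, so $\sigma$ fixes $\theta$. The $I$-orbit of $\theta$ has $n$ elements, so $\alpha$ has at least $n$ conjugates. Thus every $\alpha$ of degree less than $n$ satisfies $v(\theta-\alpha)<0$. Lemma \ref{average}, with $M=K$ and $\delta=0$, now gives (\ref{star}). So (2) implies (1).

We show that (2) implies (3). The map
\begin{equation}\label{hom}
I\longrightarrow\bar k,\qquad\sigma\longmapsto\mbox{residue of }\ \sigma\theta-\theta,
\end{equation}
is a group homomorphism. Its image $V$ consists of the $n$ distinct residues of the elements $\theta'-\theta$. If $g$ is the minimal polynomial of $\theta$, then $g(\theta+X)\in\oo_L[X]$ reduces to $\prod_{z\in V}(X-z)$. This polynomial is additive and separable. Its coefficients lie in $k$, since $L/K$ is immediate. Lift it to a monic additive polynomial $P\in\oo_K[X]$.

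For all $\sigma\in\Aut(\Omega/K)$, the element $\sigma P(\theta)-P(\theta)=P(\sigma\theta-\theta)$ has positive value. By Lemma \ref{average}, there is $a\in K$ with $v(P(\theta)-a)>0$. By Hensel's lemma, there is $e\in L$ with $v(e)>0$ and $P(e)=P(\theta)-a$. Then $\theta-e$ is a root of $P(X)-a$. It has $n$ distinct conjugates by (2), so it generates $L$.

Finally, assume (3). The difference of two distinct roots of $P(X)-a$ is a root of $P(X)/X$, which is monic and integral, with a unit as constant term. So this difference is a unit, and (2) holds.
\end{proof}

\begin{corollary}\label{true}
Suppose that $k=\wp(k)$. Then $L/K$ has depth one if and only if it is a compositum of linearly disjoint Artin-Schreier extensions of $K$. In particular, the conjecture holds over every perfect henselian field of rank one whose residue field satisfies $k=\wp(k)$.
\end{corollary}

\begin{proof}
The field $k$ has no proper Galois $p$-extension, so $I$ maps onto $\Gal(N/K)$. If the depth is one, take $\theta$ as in Theorem \ref{indep} (2). Then (\ref{hom}) induces a homomorphism $\Gal(N/K)\to\bar k$ with kernel $\Gal(N/L)$. Hence $L/K$ is Galois, with an elementary abelian group.

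The converse is the implication studied in \cite{NN2}, and it follows here from the same theorem. Let $L=K(\eta_1,\dots,\eta_m)$, with $\wp(\eta_i)\in K$ and $n=p^m$. The field $k$ is infinite, so there are $c_1,\dots,c_m\in\oo_K$ whose residues are linearly independent over $\F_p$. Then $\theta=\sum_ic_i\eta_i$ satisfies condition (2).
\end{proof}

\subsection{The hypotheses are needed}\label{subsecSharp}

\begin{proposition}\label{residue}
Let $k$ be a perfect field, and let $K$ be the perfect closure of the $t$-adic henselization of $k(t)$. The conjecture holds over $K$ if and only if $k=\wp(k)$.
\end{proposition}

\begin{proof}
One implication is Corollary \ref{true}. Suppose that $c\in k\setminus\wp(k)$, and define $\eta$ and $\theta$ by
$$\wp(\eta)=1/t,\qquad\wp(\theta)=c\eta .$$
Then $P(\theta)=c^p/t$, where $P(X)=(X^p-X)^p-c^{p-1}(X^p-X)$. So $v(\theta)=-1/p^2$, and $\theta$ generates a totally ramified separable extension of $k(t)^h$ of degree $p^2$.

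The perfect closure of this extension is $L=K(\theta)$. It has degree $p^2$ over $K$, value group $\Z[1/p]$ and residue field $k$. Hence $K\subset K(\eta)\subset L$ is an Artin-Schreier defect tower, and it has depth one by Theorem \ref{indep}.

If $L/K$ were normal, $L$ would contain all roots of $P$. These include the roots of $X^p-X-c$, whose residues do not lie in $k$. So $L/K$ is not normal.
\end{proof}

\begin{corollary}
The conjecture fails over a perfect henselian field of rank two with residue field $\Fb$.
\end{corollary}

\begin{proof}
In Proposition \ref{residue}, let $k$ be the perfect closure of the $s$-adic henselization of $\Fb(s)$, and take $c=1/s\notin\wp(k)$. Compose the valuation of $K$ with the $s$-adic valuation of $k$. The result is a henselian valuation of rank two with residue field $\Fb$, for which $L/K$ is still immediate. Strict inequalities between values persist when a valuation is refined. So condition (\ref{star}) still holds, and the non-normal tower $L/K$ has depth one by Lemma \ref{criterion}.
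\end{proof}

\end{document}
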